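\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\ceven}{c_{\mathrm{even}}}
\newcommand{\codd}{c_{\mathrm{odd}}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\st}{{\ast}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Canonical words and parity asymptotics]{Canonical words and the parity asymptotics\\ of Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_n$ be the Kiselman monoid on $n$ generators.
D'Andrea and Stella recently proved that $2^{-n/2}\log_2|K_n|$ has different limits $\ceven$ and $\codd$ along even and odd $n$, by counting chains in the suffix order of $K_n$.
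We give a short proof which works directly with canonical words.

A single substitution rule yields their linear recurrence for $|K_n|$, with its matrix already in factored form, and explains why this matrix is symmetric.
Elementary inequalities then give formulas for both limits, together with the estimate
\[
\ceven-\codd=1.9945066605\ldots\times10^{-6}.
\]
The only fact about $K_n$ that we use is the normal form of Kudryavtseva and Mazorchuk.
\end{abstract}
\maketitle

\section*{Introduction}

Kiselman~\cite{Ki} found a presentation for an eighteen-element monoid generated by three idempotent operators of convex analysis.
It is the case $n=3$ of
\[
K_n=\bigl\langle\, a_1,\ldots,a_n \;\bigm|\; a_i^2=a_i,\quad a_ia_ja_i=a_ja_ia_j=a_ja_i\ \text{ for } i<j\,\bigr\rangle .
\]
These \emph{Kiselman monoids} also occur as quotients of $0$-Hecke monoids~\cite{GM} and in the theory of graph dynamical systems~\cite{CD}.

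Kudryavtseva and Mazorchuk~\cite{KM} proved that $K_n$ is finite and gave a normal form for its elements.
D'Andrea and Stella~\cite{DS23} then showed that the limits
\begin{equation}\label{eq:constants}
\ceven=\lim_{n\to\infty}2^{-n}\log_2|K_{2n}|,
\qquad
\codd=\lim_{n\to\infty}2^{-n-\frac12}\log_2|K_{2n+1}|
\end{equation}
exist and are positive.
They expected the two to be equal, but proved in~\cite{DS26} that
\[
\codd<2.5062576<2.5062593<\ceven ,
\]
and gave formulas from which both constants can be computed to any precision.
This note contains a simpler proof of these results, including the existence of the limits.

The argument in~\cite{DS26} rests on the identity
\begin{equation}\label{eq:matrix}
|K_n|=e_1\tr(H\tr H)^ne_1,
\qquad\text{where}\quad H_{kj}=\binom{j}{k-j}\quad(k,j\geq1)
\end{equation}
and $e_1$ is the first coordinate vector.
To reach it, the authors order $K_n$ by means of $\mathcal L$-triviality, and use the second deletion property~\cite[Proposition~29]{KM} to express the poset $K_{n+1}$ as a transform of the poset $K_n$.
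They count chains in this transform with a bivariate generating series, extract its coefficients, and factor the resulting matrix by Vandermonde's identity.

In Section~\ref{sec:words} we replace all of these steps by one count.
We add to the alphabet a symbol $\st$, which stands for a block of letters larger than $a_n$.
Introducing the letter $a_{n+1}$ then amounts to substituting one of five short words for each star.
The admissible substitutions are described by two independent choices, which give the two factors of $H\tr H$.
This also supplies the explanation of the symmetry and of the factorization that was left open in~\cite[Section~2.1]{DS26}.

In Section~\ref{sec:limits} we deduce the theorem.
The outline here is that of~\cite[Section~3]{DS26}: we take from it the idea of writing $|K_n|$ as a sum of squares and comparing this with the square of a sum, as well as the polynomials $T_k$ and the map $\Phi$.
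We shorten it in two places.
An induction with positive terms replaces the functional equation with two branches and the estimate of its negative branch.
A pair of monotone sequences replaces the summation of error terms.
The results of~\cite{DS26} on arbitrary posets are not needed, and we do not reprove them.

Some of our tools are older.
Cutting a word at its small letters was used in~\cite[Corollary~2]{KM} to bound the length of normal forms.
Counting subdivisions into pieces of length one and two is the standard model for Fibonacci identities~\cite{BQ}, and the passage to logarithms in a nearly quadratic recursion is classical~\cite{AS}.
Finally, values of $|K_n|$ up to $n=14$ are listed in~\cite{OEIS}, the later ones being due to M.~Selin.
His program is reported lost in~\cite{DS26}, so we cannot say how close his method was to ours.

\section{Starred words and the matrix recursion}\label{sec:words}

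\subsection{Canonical words and starred words}

Order the generators by $a_1<\cdots<a_n$.
Call a word in these letters \emph{canonical} when any two occurrences of the same letter have both a smaller letter and a larger letter between them.
We use the following result, and nothing else about the monoid.

\begin{theorem}[{\cite[Theorem~6]{KM}}]\label{thm:KM}
The natural map from canonical words in $a_1,\ldots,a_n$, the empty word included, to $K_n$ is a bijection.
\end{theorem}

\begin{definition}
Let $W_n$ be the set of words in the ordered alphabet $a_1<\cdots<a_n<\st$ such that
\begin{enumerate}
\item[(a)] the last letter is a star;
\item[(b)] between two occurrences of the same letter, star or not, there is a smaller letter;
\item[(c)] between two occurrences of the same $a_i$ there is a larger letter, possibly a star.
\end{enumerate}
We call these \emph{starred words}.
Let $u_n=(u_n(1),u_n(2),\ldots)\tr$, where $u_n(j)$ is the number of words in $W_n$ with exactly $j$ stars.
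\end{definition}

For the star, condition (b) just says that no two stars are adjacent.
In particular $W_0=\{\st\}$.
The words in $W_n$ with one star are the canonical words followed by $\st$.
Hence
\begin{equation}\label{eq:start}
u_0=e_1,\qquad u_n(1)=|K_n|.
\end{equation}

\subsection{Adding a generator}

Let $H$ be the matrix in~\eqref{eq:matrix}, where $\binom jr=0$ unless $0\leq r\leq j$.
Thus $H_{kj}$ vanishes unless $j\leq k\leq 2j$, and every row and column of $H$ has finite support.

\begin{theorem}\label{thm:recursion}
For every $n\geq0$ we have $u_{n+1}=H\tr Hu_n$.
\end{theorem}

\begin{proof}
Write $a=a_{n+1}$, and call $a_1,\ldots,a_n$ the \emph{low} letters.
A \emph{run} of a word is a maximal nonempty block of consecutive letters from $\{a,\st\}$.
By (b), a run of a word $w\in W_{n+1}$ contains at most one $a$ and no adjacent stars.
It is therefore one of
\begin{equation}\label{eq:runs}
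\st,\qquad a,\qquad a\st,\qquad \st a,\qquad \st a\st .
\end{equation}
Let $\overline w$ be obtained from $w$ by collapsing each run to a single star.
Collapsing has no effect on whether (b) and (c) hold for a low letter, since $a$ and $\st$ are both larger than it.
Also, $\overline w$ ends in a star and has no adjacent stars.
So $\overline w\in W_n$.

Now fix $x\in W_n$ with $i$ stars.
We count the words $w\in W_{n+1}$ with $j$ stars such that $\overline w=x$.
Each is obtained, in a unique way, by substituting words $r_1,\ldots,r_i$ from~\eqref{eq:runs} for the stars of $x$.
Any such substitution satisfies (b) and (c) for the low letters.
It also satisfies (b) for $a$ and $\st$, because different runs are separated by low letters and the two stars of $\st a\st$ are separated by $a$.
Only (a), and (c) for the letter $a$, remain to be imposed.
They say that
\begin{equation}\label{eq:condition}
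r_1r_2\cdots r_i\ \text{ ends in a star and has no two adjacent $a$'s.}
\end{equation}

Abbreviate each $r_\ell$ equal to $\st a\st$ as $\st\st$.
The erased letter lies between two stars, so this affects neither~\eqref{eq:condition} nor the number of stars.
The list~\eqref{eq:runs} now consists of all words of length one or two in $\{a,\st\}$ other than $aa$.
Choosing $w$ therefore amounts to choosing
\begin{itemize}
\item a word $y$ in $\{a,\st\}$ with $j$ stars, which ends in a star and has no two adjacent $a$'s;
\item a subdivision of $y$ into $i$ consecutive pieces of length one or two.
\end{itemize}
Suppose $y$ has length $k$.
Every $a$ in $y$ is immediately followed by a star, so $y$ is specified by saying which $k-j$ of its $j$ stars are preceded by an $a$.
This gives $H_{kj}$ choices.
The subdivision is specified by saying which $k-i$ of its $i$ pieces have length two.
This gives $H_{ki}$ choices.
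Summing over $k$ and $x$, we find
\[
u_{n+1}(j)=\sum_{i,k}H_{kj}H_{ki}\,u_n(i).\qedhere
\]
\end{proof}

For example, take $x=\st a_1\st$ and $y=a\st\st$, with $a=a_2$.
The subdivisions $a\mid\st\st$ and $a\st\mid\st$ produce the starred words $a_2a_1\st a_2\st$ and $a_2\st a_1\st$.

The word $y$ is itself a subdivision, into $j$ pieces $\st$ or $a\st$.
So the $(i,j)$ entry of $H\tr H$ counts the ways to cut an interval of unspecified length twice into pieces of length one or two, once into $i$ pieces and once into $j$.
The symmetry of the matrix is the exchange of the two subdivisions.

Theorem~\ref{thm:recursion} and~\eqref{eq:start} give~\eqref{eq:matrix}.
Splitting the product in~\eqref{eq:matrix} at its midpoint, we obtain
\begin{equation}\label{eq:norms}
|K_{2n}|=\norm{u_n}^2,\qquad |K_{2n+1}|=\norm{Hu_n}^2,
\end{equation}
where $\norm{\cdot}$ is the Euclidean norm.
For instance, the vectors $u_1=(2,1)\tr$, $Hu_1=(2,3,2,1)\tr$ and $u_2=(5,8,5,1)\tr$ give the known values $|K_2|=5$, $|K_3|=18$ and $|K_4|=115$.

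\section{The even and odd limits}\label{sec:limits}

\subsection{Comparison with a scalar iteration}

For $s\geq1$ put
\[
\lambda=\frac{s+\sqrt{s^2+4s}}2,
\qquad
\Phi(s)=\lambda+\lambda^2=\frac{s^2+3s+(s+1)\sqrt{s^2+4s}}2 .
\]
Then $\lambda^2=s\lambda+s$ and $s<\lambda<s+1$.
The function $\Phi$ is increasing, and $s^2<\Phi(s)<(s+1)(s+2)$.
In particular,
\begin{equation}\label{eq:squaring}
s^2<\Phi(s),\qquad \Phi(s)+2<(s+2)^2 .
\end{equation}
Set $z_0(s)=s$ and $z_{n+1}(s)=\Phi(z_n(s))$, and let $f_n(s)=\sum_j u_n(j)s^j$.
By the binomial theorem, $\sum_kH_{kj}t^k=(t+t^2)^j$, so
\begin{equation}\label{eq:H}
\sum_k(Hu_n)(k)\,t^k=f_n(t+t^2).
\end{equation}

\begin{lemma}\label{lem:comparison}
For $s\geq1$ and $n\geq0$ we have $2^{-n}z_n(s)\leq f_n(s)\leq z_n(s)$.
\end{lemma}

\begin{proof}
Let $T_k=\sum_{j\geq0}\binom j{k-j}s^j$.
Then $T_0=1$, $T_1=s$, and Pascal's rule gives $T_k=sT_{k-1}+sT_{k-2}$ for $k\geq2$.
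The powers of $\lambda$ obey the same recurrence, whose coefficients are positive.
The inequalities
\[
\tfrac12\lambda^k\leq T_k\leq\lambda^k
\]
hold for $k=0,1$, because $s<\lambda<2s$, and hence for all $k$.
By Theorem~\ref{thm:recursion}, $f_{n+1}(s)=\sum_k(Hu_n)(k)\,T_k$.
Using~\eqref{eq:H} with $t=\lambda$, we get
\[
\tfrac12f_n(\Phi(s))\leq f_{n+1}(s)\leq f_n(\Phi(s)).
\]
Since $f_0(s)=s$ and $\Phi(s)\geq1$, the lemma follows by induction on $n$.
\end{proof}

\begin{proposition}\label{prop:limits}
For $s\geq1$ the limit $g(s)=\lim_{n\to\infty}2^{-n}\log_2z_n(s)$ exists, and for every $n\geq0$
\begin{equation}\label{eq:enclosure}
2^{-n}\log_2z_n(s)<g(s)<2^{-n}\log_2\bigl(z_n(s)+2\bigr).
\end{equation}
The limits~\eqref{eq:constants} exist, and
\[
\ceven=2g(1),\qquad \codd=\sqrt2\,g(2).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:squaring}, the left side of~\eqref{eq:enclosure} strictly increases with $n$ and the right side strictly decreases.
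Their difference is positive and at most $2^{-n}\log_23$.
This proves the first assertion.

Multiplication by $H$ at most doubles the largest index in the support of a vector, and multiplication by $H\tr$ does not increase it.
So $u_n$ has at most $2^n$ nonzero entries and $Hu_n$ has at most $2^{n+1}$.
These entries are positive, and their sums are $f_n(1)$ and, by~\eqref{eq:H}, $f_n(2)$.
If $N$ nonnegative numbers have sum $S$, the sum of their squares lies between $S^2/N$ and $S^2$.
Hence~\eqref{eq:norms} and Lemma~\ref{lem:comparison} give
\[
2^{-3n}z_n(1)^2\leq|K_{2n}|\leq z_n(1)^2,
\qquad
2^{-3n-1}z_n(2)^2\leq|K_{2n+1}|\leq z_n(2)^2 .
\]
Take logarithms, divide by $2^n$ and $2^{n+\frac12}$ respectively, and let $n\to\infty$.
\end{proof}

\subsection{Numerical bounds}

\begin{theorem}\label{thm:main}
We have
\[
\codd<2.5062576<2.5062593<\ceven ,
\]
and $\ceven-\codd=1.9945066605\ldots\times10^{-6}$.
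\end{theorem}

\begin{proof}
As $\Phi$ is increasing, rounding down after each application gives lower bounds for $z_n(s)$, and rounding up gives upper bounds.
In the table below, each entry is obtained in this way from the one above it.
\[
\begin{array}{ccc}
\toprule
n&\text{lower bound for }z_n(1)&\text{upper bound for }z_n(2)\\
\midrule
0&1&2\\
1&4.23606797&10.1961525\\
2&30.7900548&134.625721\\
3&1040.42723&18527.9692\\
4&1085610&343341227\\
\bottomrule
\end{array}
\]
Proposition~\ref{prop:limits} with $n=4$ now gives
\begin{align*}
\ceven&>\tfrac18\log_2 1085610=2.50625931\ldots,\\
\codd&<\tfrac{\sqrt2}{16}\log_2 343341229=2.50625759\ldots,
\end{align*}
which proves the inequalities.

For the difference, carry more digits and iterate six times:
\[
z_6(1)=1.38898624695450915\ldots\times10^{24},\qquad
z_6(2)=1.38964444481834804\ldots\times10^{34}.
\]
With $n=6$, the intervals for $\ceven$ and $\codd$ provided by~\eqref{eq:enclosure} have length less than $10^{-25}$, and we obtain
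\[
\ceven=2.50625958099511496\ldots,\qquad
\codd=2.50625758648845445\ldots.
\]
Their difference lies strictly between $1.99450666050\times10^{-6}$ and $1.99450666052\times10^{-6}$.
\end{proof}

These values agree with those of~\cite[Section~3.3]{DS26}.
Since $z_{n+1}(s)>z_n(s)^2$, each further iteration roughly doubles the number of digits that~\eqref{eq:enclosure} determines.

\end{document}
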